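\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\hfill$\square$\par\medskip}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cH{\mathcal H}
\newcommand\cX{\mathcal X}
\newcommand\dbar{\bar\partial}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{SOLVABLE QUOTIENTS OF ORBIFOLD K\"AHLER GROUPS AND SIMILARITIES OF HILBERT SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

$\bullet$ This note gives a short proof of Campana's theorem on solvable quotients [Ca 11, Th\'eor\`eme 4.1], stated in full as Theorem \ref{main} below. Let $(X|\Delta)$ be a smooth compact K\"ahler geometric orbifold with finite multiplicities. The theorem says that all solvable quotients of all finite index subgroups of $\pi_1(X|\Delta)$ are virtually nilpotent exactly when no finite orbifold-\'etale covering of $(X|\Delta)$ fibres over a hyperbolic orbifold curve. The case $\Delta=0$ is due to Delzant [De 10], after earlier results in [AN 99] and [Ca 01]. We do not assume that case; it is reproved along with the general one.

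\medskip

The proofs in [De 10] and [Ca 11] use a theorem of Groves to pass to metabelian quotients, and then divide into two branches.

If the derived group is finitely generated, one needs to know that the Green--Lazarsfeld set consists of torsion characters [Be 92]. In [Ca 11] the structure of this set is carried over from manifolds to orbifolds by covering, desingularising and descending.

If it is not finitely generated, the criterion of Bieri, Neumann and Strebel [BNS 87] supplies an exceptional cohomology class. The fibration then comes from Simpson's Lefschetz theorem for the leaves of a one-form [Si 93], or from a minimax argument involving the Milnor fibration.

The recent extension to quasi-projective varieties [Rog 24] follows the same plan; see also [Py 25, Chapter 11]. The approach by valuations in [De 08] likewise has two branches, one for archimedean and one for discrete absolute values.

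\medskip

Here a single linear argument replaces both branches, and none of the results on which they rest is used. It runs as follows.

\medskip

1. A finitely generated solvable group which is not virtually nilpotent has a finite index subgroup acting non-degenerately on the affine line over some field, possibly of positive characteristic (\S\ref{solv}).

2. Whatever the field, such an action gives an action by similarities on a complex Hilbert space (\S\ref{hilb}).

3. For an action by similarities, an orthogonal projection and the K\"ahler identities produce a plurisubharmonic function which is constant on the leaves of a holomorphic one-form. If this function is bounded, the action has a fixed point. If it is unbounded, the leaves on which it is large are compact, and they are the fibres of a map to a curve (\S\ref{simil}).

\medskip

The description of the Green--Lazarsfeld set [Ca 11, Th\'eor\`eme 3.1], an ingredient of the original proof, now becomes a short corollary (\S\ref{gl}).

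\medskip

{\bf Origin of the ideas.} Point 1 is due to Groves [Gr 78], and rests on work of Hall [Ha 59]. We include a proof for completeness. It follows Breuillard's account [Br 07, \S4], with the polycyclic and non-polycyclic cases merged. Studying affine representations of K\"ahler groups through absolute values is Delzant's idea, and for manifolds Theorem \ref{aff} is essentially contained in [De 08]. The choice of the absolute value goes back to [Ti 72].

The Hilbert space of point 2 is a boundary version of the embeddings of trees in infinite-dimensional hyperbolic space [BIM 05]. Non-elementary actions of K\"ahler groups on that space are treated in [DP 12] by nonlinear harmonic maps. Similarities correspond to actions fixing a point at infinity, which the factorisation theorem of [DP 12] excludes. Harmonic maps for isometric actions on Hilbert spaces go back to Mok and to Korevaar and Schoen [KS 97].

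In point 3, the twisted K\"ahler identities are those of [Si 92], used in rank one in [Be 92] and [A 92]. The quotient of the Albanese torus comes from [Si 93], and obtaining a fibration from compact leaves is a familiar step, see [DG 05]. The contribution of this note is to run the rank one Hodge theory with Hilbert space coefficients, where it covers all fields at once, and to find the compact leaves with the function $u$ of Lemma \ref{unb}.

\section{Background on geometric orbifolds and their coverings}

Everything in this section is standard.

\subsection{Charts, coverings and fundamental group}

A {\it smooth K\"ahler geometric orbifold} $(X|\Delta)$ consists of a compact connected K\"ahler manifold $X$ and a divisor $\Delta=\sum_j(1-1/m_j)D_j$ whose support has normal crossings. As in [Ca 11], the $m_j\geq 2$ are finite integers. We put $m(D_j)=m_j$, and $m(E)=1$ for any other prime divisor $E$. If $\ell_E$ denotes a small loop around $E$, then $\pi_1(X|\Delta)$ is the quotient of $\pi_1(X\setminus\Supp\Delta)$ by the relations $\ell_{D_j}^{m_j}=1$.

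Locally $\Delta=\sum_k(1-1/m_k)\{z_k=0\}$ with $m_k\geq1$. The charts $z_k=w_k^{m_k}$ define an effective complex orbifold $\cX$ in the usual sense, with fundamental group $\pi_1(X|\Delta)$. Functions and forms on an orbifold are always read in such uniformising charts.

A finite index subgroup $G'$ defines a finite orbifold covering $\cX'\to\cX$. The underlying normal space $X'$ and the branch divisor $\Delta'$ of $\cX'$ form the {\it finite orbifold-\'etale covering} $(X'|\Delta')$, with $\pi_1(X'|\Delta')=G'$. The space $X'$ may be singular, but the charts of $\cX'$ are smooth.

\subsection{K\"ahler metrics and one-forms}\label{hodge}

\begin{lemma}\label{metric}
The orbifold $\cX$, and hence each of its finite coverings, has a K\"ahler metric.
\end{lemma}

\begin{pf}
Let $\omega_0$ be a K\"ahler form on $X$. Take a partition of unity $(\eta_\alpha)$ subordinate to finitely many coordinate systems as above, and set $\psi=\sum_\alpha\eta_\alpha\sum_k|w_{\alpha,k}|^2$. At a point of a chart, $\omega_0$ is semipositive, and its kernel is spanned by the $\partial/\partial w_k$ with $m_k\geq2$ and $w_k=0$. For these $k$ we have $i\partial\dbar(\eta_\alpha|w_k|^2)=\eta_\alpha\, i\,dw_k\wedge d\bar w_k$ at the point. The other terms of $\psi$ are smooth on $X$ near the point, so their $i\partial\dbar$ vanishes on the kernel. Thus $i\partial\dbar\psi$ is positive definite on the kernel of $\omega_0$. By compactness, $\omega_0+\varepsilon i\partial\dbar\psi>0$ for small $\varepsilon>0$.
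\end{pf}

From here to the end of \S\ref{affsec}, $\cX$ is any compact connected effective K\"ahler orbifold. We write $X$ for its underlying normal space, $m(E)$ for the order of the isotropy at a general point of a prime divisor $E$, $G$ for the orbifold fundamental group, and $\widetilde\cX$ for the universal orbifold covering.

Hodge theory holds on $\cX$ [Ba 56]. So every homomorphism $G\to\R$ is given by the periods of a harmonic form $\theta+\bar\theta$, for a unique closed holomorphic one-form $\theta$. Integration of the holomorphic one-forms defines the Albanese map $\alpha:X\to\Alb(\cX)$ to a compact complex torus.

\subsection{Fibrations over curves}

A {\it fibration} $f:X\to C$ is a holomorphic surjection with connected fibres onto a smooth compact curve. Its {\it orbifold base} $(C|\Delta_f)$ gives $p\in C$ the multiplicity $\gcd_E\{t_E\,m(E)\}$, where $f^*p=\sum t_EE$. The fibration is a {\it divisible orbifold morphism} onto $(C|\Delta_C)$ if at each point the multiplicity of $\Delta_C$ divides that of $\Delta_f$.

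The orbifold curve $(C|\Delta_C)$ is {\it hyperbolic} if $\deg(K_C+\Delta_C)>0$. Its group is then a cocompact Fuchsian group. In genus $g(C)\geq 1$, the only non-hyperbolic case is an elliptic curve with $\Delta_C=0$, whose group is abelian.

\begin{lemma}\label{exact}
A fibration $f$ induces a surjection $f_*:G\to\pi_1(C|\Delta_f)$. Let $W\subsetneq X$ be a closed analytic subset containing all points with nontrivial isotropy. Then $\ker f_*$ is the image of $\pi_1(F\setminus W)$, where $F$ is a general fibre.
\end{lemma}

\begin{pf}
For a large enough finite set $T\subset C$, the manifold $X^\circ=X\setminus(W\cup f^{-1}(T))$ is a locally trivial bundle over $C\setminus T$ with connected fibre $F\setminus W$ (apply Ehresmann's theorem to a log resolution of $(X,W)$). So $\pi_1(C\setminus T)$ is the quotient of $\pi_1(X^\circ)$ by the image of $\pi_1(F\setminus W)$.

The group $G$ is the quotient of $\pi_1(X^\circ)$ by the relations $\ell_E^{m(E)}=1$, for the prime divisors $E\subset X\setminus X^\circ$. The image of $\ell_E$ in $\pi_1(C\setminus T)$ is trivial if $f(E)=C$, and is conjugate to $\ell_p^{t_E}$ if $f(E)=p$. Taking both quotients therefore gives $\pi_1(C|\Delta_f)$.
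\end{pf}

\section{Affine representations and Green--Lazarsfeld sets}\label{affsec}

\subsection{Statements}

For a field $K$, let $\Aff(K)$ be the group of maps $x\mapsto\lambda x+b$ with $\lambda\in K^*$ and $b\in K$. We call $\lambda$ the {\it multiplier}. A subgroup of $\Aff(K)$ is {\it non-degenerate} if it is non-abelian and has a multiplier of infinite order. A representation in $\Aff(K)$ is non-degenerate if its image is.

\begin{theorem}\label{aff}
Let $K$ be any field and $\rho:G\to\Aff(K)$ a non-degenerate representation. There is a fibration $f:X\to C$, with $g(C)\geq1$ and $(C|\Delta_f)$ hyperbolic, such that $\rho$ factors through $f_*$.
\end{theorem}

An {\it action by similarities} on a separable complex Hilbert space $\cH$ is an action of the form
$$g\cdot v=e^{\xi(g)}U_gv+c_g,$$
where $\xi$ is a homomorphism to $\R$, $U$ is a unitary representation, and $c_g\in\cH$. Theorem \ref{aff} is a consequence of the next two statements.

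\begin{theorem}\label{sim}
Suppose that $G$ acts on $\cH$ by similarities, with $\xi\neq0$ and without a fixed point. There is a fibration $f:X\to C$, with $g(C)\geq1$, such that $\ker f_*$ has a fixed point.
\end{theorem}

\begin{lemma}\label{emb}
A finitely generated non-degenerate group $\Gamma\subset\Aff(K)$ has an action by similarities, with $\xi\neq0$, in which no nontrivial normal subgroup has a fixed point.
\end{lemma}

\begin{pf}[Proof of Theorem \ref{aff}]
Let $G$ act through the action of $\Gamma=\rho(G)$ given by Lemma \ref{emb}, and take $f$ from Theorem \ref{sim}. The normal subgroup $\rho(\ker f_*)$ has a fixed point, so it is trivial. Hence $\pi_1(C|\Delta_f)$ maps onto the non-abelian group $\Gamma$. Since $g(C)\geq1$, the orbifold base is hyperbolic.
\end{pf}

\subsection{From the affine line to a Hilbert space}\label{hilb}

\begin{pf}[Proof of Lemma \ref{emb}]
We may assume that $K$ is finitely generated over its prime field $k$. Let $\lambda$ be a multiplier of infinite order. If $\lambda$ is an algebraic integer in characteristic zero, Kronecker's theorem gives an embedding $k(\lambda)\subset\C$ with $|\lambda|>1$. Otherwise $\lambda$ is transcendental over $k$, or is a non-integral algebraic number, and $k(\lambda)$ has a discrete absolute value with $|\lambda|>1$. Complex embeddings and discrete absolute values both extend to the finitely generated field $K$.

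In the first case take $\cH=\C$, and put $e_x=x$ for $x\in K$.

In the second case normalise so that $|K^*|=2^{\Z}$. Consider the countable set of closed balls $B\subset K$ with radius $r(B)\in2^\Z$. Let $\cH$ be the space of complex functions $v$ on this set with
$$\|v\|^2=\sum_B r(B)^2|v(B)|^2<\infty .$$
For $x\in K$, let $e_x$ be the indicator function of the set of balls containing $x$. Each point lies in exactly one ball of each radius, so
$$\|e_x-e_y\|^2=2\sum_{r\in 2^\Z,\ r<|x-y|}r^2=\tfrac23|x-y|^2 .$$
An affine map $g$ with multiplier $\mu$ permutes the balls and multiplies their radii by $|\mu|$. Acting on functions, it sends $e_x$ to $e_{gx}$ and multiplies norms by $|\mu|$. It thus acts by a similarity on the affine space $e_0+\cH$, which we identify with $\cH$.

In both cases $\xi(g)=\log|\mu|$, so $\xi\neq0$. The translation by $b$ acts isometrically, and moves $e_0$ by a distance proportional to $|b|$.

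Now let $N\neq1$ be normal in $\Gamma$. The non-abelian group $\Gamma$ contains a nontrivial translation. An element $n\neq 1$ of $N$ either is a translation, or has a nontrivial commutator with that translation. So $N$ contains the translation by some $b\neq0$, and by conjugation the translations by all the $\lambda^jb$. These isometries move $e_0$ arbitrarily far, so they have no common fixed point.
\end{pf}

\subsection{Actions by similarities}\label{simil}

We prove Theorem \ref{sim} in three steps. The first constructs an equivariant map satisfying a linear equation, the second derives an unbounded function from it, and the third uses this function to find the fibration.

By \S\ref{hodge}, $\xi$ is given by the periods of a harmonic form $\tau=\theta+\bar\theta$, with $\theta\neq0$ closed and holomorphic. On $\widetilde\cX$ we write $\tau=dh$, with $h$ real and $h(gx)=h(x)+\xi(g)$.

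\medskip

{\bf First step.}

\begin{lemma}\label{harm}
There is a smooth equivariant map $\Phi:\widetilde\cX\to\cH$ such that $s=e^{-h}\Phi$ satisfies
\begin{equation}\label{eq}
\partial\dbar s=s\,\theta\wedge\bar\theta .
\end{equation}
\end{lemma}

\begin{pf}
Let $\mathcal E$ be the flat Hilbert bundle on $\cX$ with unitary monodromy $U$, and put $\nabla=d+\tau\wedge{}$. If $\Phi$ is equivariant and $s=e^{-h}\Phi$, the form
$$\beta=\nabla s=e^{-h}d\Phi$$
satisfies $g^*\beta=U_g\beta$. It is therefore an $\mathcal E$-valued one-form on $\cX$, and $\nabla\beta=0$. For a section $\varphi$ of $\mathcal E$, the map $\Phi+e^h\varphi$ is again equivariant, and its form is $\beta+\nabla\varphi$. We shall minimise the $L^2$ norm of $\beta$.

A smooth equivariant map exists: take $\Phi_0(x)=\sum_g\eta(g^{-1}x)\,(g\cdot0)$, where $\eta$ is smooth with compact support and $\sum_g\eta(g^{-1}x)=1$. Let $\beta_0$ be its form.

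Since $d^*\tau=0$, we have $\nabla^*\nabla=d^*d+|\tau|^2$ on sections. Kato's inequality $|d\varphi|\geq\big|d|\varphi|\big|$ gives
$$\|\nabla\varphi\|^2=\int_\cX\big(|d\varphi|^2+|\tau|^2|\varphi|^2\big)\geq \kappa\,\|\varphi\|^2,$$
where $\kappa$ is the lowest eigenvalue of $d^*d+|\tau|^2$ on scalar functions. As $\cX$ is compact and connected and $\tau\neq0$, we have $\kappa>0$. Hence $\|\nabla\varphi\|$ is equivalent to the norm of the Sobolev space $W^{1,2}(\mathcal E)$, and $\nabla W^{1,2}(\mathcal E)$ is closed in $L^2$.

Orthogonal projection now yields $\varphi\in W^{1,2}(\mathcal E)$ such that $\beta=\beta_0+\nabla\varphi$ satisfies $\nabla^*\beta=0$ weakly. Put $\Phi=\Phi_0+e^h\varphi$. In a chart, every coordinate of $s$ in an orthonormal basis of $\cH$ solves the same scalar elliptic equation $(d^*d+|\tau|^2)s=0$. Summing the squares of the interior estimates over the basis shows that $s$ is locally in every $W^{k,2}$. So $s$ is smooth.

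Write $\nabla=\nabla'+\nabla''$, where
$$\nabla'=\partial+\bar\theta\wedge{},\qquad \nabla''=\dbar+\theta\wedge{}.$$
These operators have square zero and anticommute, because $\theta$ is closed and holomorphic. Let $\Lambda$ be contraction with the K\"ahler form. Add to the K\"ahler identities $[\Lambda,\partial]=i\dbar^*$ and $[\Lambda,\dbar]=-i\partial^*$ the pointwise identities $[\Lambda,\bar\theta\wedge{}]=i(\theta\wedge{})^*$ and $[\Lambda,\theta\wedge{}]=-i(\bar\theta\wedge{})^*$. The result is
$$[\Lambda,\nabla']=i\nabla''^*,\qquad[\Lambda,\nabla'']=-i\nabla'^* .$$
The same formal computation as for $d=\partial+\dbar$ then gives
$$\nabla\nabla^*+\nabla^*\nabla=2(\nabla'\nabla'^*+\nabla'^*\nabla').$$
This is an identity between local operators on scalar forms, so it holds for $\mathcal E$-valued forms, coordinate by coordinate in a flat orthonormal frame.

The left side kills $\beta$. Pairing with $\beta$ and integrating over $\cX$, we get $\nabla'\beta=0$. Finally, the $(1,1)$-part of $\nabla'\beta=\nabla'\nabla''s$ is $\partial\dbar s-s\,\theta\wedge\bar\theta$.
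\end{pf}

{\bf Second step.} Keep $\Phi$, $s$ and $\beta$ as above. Let $Z\subsetneq X$ be the analytic set where $\theta$ vanishes in the charts, and define on $X\setminus Z$ the function
$$u=|\beta|^2/|\theta|^2 .$$

\begin{lemma}\label{unb}
Outside $Z$, both $d\Phi$ and $du$ vanish on the real tangent vectors killed by $\theta$. The function $u$ is unbounded.
\end{lemma}

\begin{pf}
Near a point outside $Z$, choose holomorphic coordinates in a chart such that the first one, $z$, satisfies $dz=\theta$. Applying $d$ to (\ref{eq}) gives $ds\wedge dz\wedge d\bar z=0$. So $s$ is a smooth function of $z$ alone, and (\ref{eq}) reads $s_{z\bar z}=s$. We have
$$\beta=a\,dz+b\,d\bar z,\qquad a=s_z+s,\qquad b=s_{\bar z}+s,\qquad u=|a|^2+|b|^2,$$
which proves the first assertion. Moreover $a_{z\bar z}=a$ and $b_{z\bar z}=b$, so
\begin{equation}\label{psh}
u_{z\bar z}=2u+|a_z|^2+|a_{\bar z}|^2+|b_z|^2+|b_{\bar z}|^2\ \geq\ 2u .
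\end{equation}
In particular $u$ is plurisubharmonic outside $Z$.

Suppose that $u$ is bounded. It then extends uniquely across the analytic set $Z$ as a plurisubharmonic function. By the maximum principle it is constant, and (\ref{psh}) forces $u=0$. So $\Phi$ is constant, and its value is fixed by $G$, contrary to the hypothesis.
\end{pf}

{\bf Third step.}

\begin{lemma}\label{fib}
There is a fibration $f:X\to C$, with $g(C)\geq1$, such that $\theta$ is the pull-back of a holomorphic form on $C$.
\end{lemma}

\begin{pf}
A local primitive of $\theta$ is locally constant on the analytic set $Z$, since its differential vanishes there. So each point of $Z$ carries a unique germ of primitive vanishing on $Z$. As $Z$ is compact, these germs glue to a holomorphic function $P$ on an open neighbourhood $V$ of $Z$, with $dP=\theta$ and $P|_Z=0$.

Choose an open set $V'$ with $Z\subset V'\Subset V$, and an upper bound $u_0$ for $u$ on the compact set $X\setminus V'$. By Lemma \ref{unb}, the open set
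$$\Omega=\{x\in V'\setminus Z:\ u(x)>u_0,\ P(x)\neq0\}$$
is not empty. For $x\in\Omega$, let $L$ be the connected component through $x$ of the hypersurface $\{P=P(x)\}\subset V$. It misses $Z$, so it is smooth in the charts, and is irreducible. By Lemma \ref{unb}, $u$ is constant on $L$, with value greater than $u_0$. Therefore $L\subset V'$. Being closed in $V$, {\it the leaf $L$ is compact}.

View $\theta$ as an invariant form on $\Alb(\cX)$, and let $B$ be the largest complex subtorus on which it vanishes. Then $\theta$ is pulled back by the map
$$q:X\to\Alb(\cX)/B,$$
so $q$ is not constant. For $L$ as above, the $k$-fold sums of $\alpha(L)-\alpha(L)$ form an increasing sequence of irreducible compact analytic sets. The sequence stabilises at a subtorus. The form $\theta$ vanishes on this subtorus, since it pulls back to zero on $L^{2k}$. So the subtorus lies in $B$, and $q(L)$ is a point.

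Thus $q$ has rank at most one on $\Omega$, hence everywhere, and $q(X)$ is a curve. Let $f:X\to C$ be the Stein factorisation of $q$. The curve $C$ is smooth because $X$ is normal, and $g(C)\geq1$ because $\theta\neq0$ comes from $C$.
\end{pf}

\begin{pf}[End of the proof of Theorem \ref{sim}]
Apply Lemma \ref{exact} with $W\supset Z$, and fix a point $\tilde x\in\widetilde\cX$ above a point of $F\setminus W$. Every $g\in\ker f_*$ is represented by a smooth loop in $F\setminus W$, which lifts to a path from $\tilde x$ to $g\tilde x$. Along this path $\theta$ vanishes, so $\Phi$ is constant by Lemma \ref{unb}. Hence $g\cdot\Phi(\tilde x)=\Phi(g\tilde x)=\Phi(\tilde x)$.
\end{pf}

\subsection{Green--Lazarsfeld sets}\label{gl}

This subsection is not used in \S\ref{solv}. Put $\widehat G=\Hom(G,\C^*)$, and let $\Sigma^1(G)$ be the set of $\chi\in\widehat G$ with $H^1(G,\C_\chi)\neq0$. It is Zariski closed, by semicontinuity, since $G$ is finitely presented.

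\begin{corollary}
The set $\Sigma^1(G)$ has finitely many irreducible components, and each is a torsion translate of a subtorus. There are finitely many fibrations $f_j:X\to C_j$, with $g(C_j)\geq1$ and hyperbolic orbifold base, such that the union of the components of positive dimension agrees with $\bigcup_jf_j^*\Sigma^1(\pi_1(C_j|\Delta_{f_j}))$, except possibly at the trivial character.
\end{corollary}

\begin{pf}
Let $\chi\in\Sigma^1(G)$ have infinite order. A cocycle $c$ which is not a coboundary defines an action $\rho(g)x=\chi(g)x+c(g)$ on $\C$ with no fixed point. Its image is non-abelian, because an abelian group containing a nontrivial homothety fixes its centre. By Theorem \ref{aff}, $\rho$ factors through some $M=\pi_1(C|\Delta_f)$, so $\chi\in f^*\Sigma^1(M)\subset\Sigma^1(G)$. Only countably many $f$ arise, since $f$ is determined by the subtorus $B$ of Lemma \ref{fib}.

Use the standard presentation of $M$, with relations $\ell_p^{m_p}=1$ and $\prod[a_i,b_i]\prod\ell_p=1$. Let $\gamma\neq1$ be a character of $M$. For a cocycle with values in $\C_\gamma$, the first relations say that it vanishes on those $\ell_p$ with $\gamma(\ell_p)=1$. The last relation imposes one further nontrivial linear condition, and the coboundaries form a line. So
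$$\dim H^1(M,\C_\gamma)=2g(C)-2+\#\{p:\gamma(\ell_p)\neq1\}.$$
It follows that $\Sigma^1(M)$ is the union of $\{1\}$ and of some connected components of $\widehat M$. Each of these is a torsion translate of a torus of dimension $2g(C)$. (When $g(C)=1$ the point $1$ is isolated, which explains the exception in the statement.)

So $\Sigma^1(G)$ is a countable union of torsion points and of pull-backs of such components. An irreducible complex variety is not a countable union of proper subvarieties. Hence each of the finitely many irreducible components of $\Sigma^1(G)$ is one of these sets.
\end{pf}

\section{Solvable quotients}\label{solv}

We can now prove the main theorem.

\begin{theorem}[{[Ca 11, Th\'eor\`eme 4.1]}]\label{main}
For a smooth K\"ahler geometric orbifold $(X|\Delta)$, the following are equivalent.

1. For each finite index subgroup $G'$ of $\pi_1(X|\Delta)$, all solvable quotients of $G'$ are virtually nilpotent.

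2. No finite orbifold-\'etale covering $(X'|\Delta')$ of $(X|\Delta)$ has a divisible orbifold morphism onto a hyperbolic orbifold curve.

3. For no such covering does $\pi_1(X'|\Delta')$ map onto the fundamental group of a hyperbolic orbifold curve.
\end{theorem}

Besides Theorem \ref{aff}, the proof uses one algebraic statement, which is proved afterwards.

\begin{proposition}[Groves]\label{groves}
Let $R$ be a finitely generated solvable group which is not virtually nilpotent. Some finite index subgroup of $R$ has a non-degenerate representation in $\Aff(K)$, for some field $K$.
\end{proposition}

\begin{pf}[Proof of Theorem \ref{main}]
$1\Rightarrow3$. A cocompact Fuchsian group contains with finite index a surface group of genus at least two. The latter maps onto a free group of rank two, hence onto the wreath product $\Z\wr\Z$, which is solvable and not virtually nilpotent. So if 3 fails, 1 fails.

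$3\Rightarrow2$. By Lemma \ref{exact}, a divisible orbifold morphism $f$ onto $(C|\Delta_C)$ gives surjections $\pi_1(X'|\Delta')\to\pi_1(C|\Delta_f)\to\pi_1(C|\Delta_C)$.

$2\Rightarrow1$. If 1 fails, Proposition \ref{groves} gives a finite index subgroup of $\pi_1(X|\Delta)$ with a non-degenerate affine representation. The corresponding covering $\cX'$ is a compact K\"ahler orbifold by Lemma \ref{metric}. By Theorem \ref{aff} it has a fibration with hyperbolic orbifold base, so 2 fails.
\end{pf}

For Proposition \ref{groves} we use the following textbook facts [Rob 96, Chapters 5 and 15]. A finitely generated nilpotent group is polycyclic and finitely presented, and its subgroups are finitely generated. If it is infinite, it has a central element of infinite order. The group ring of a polycyclic group over a Noetherian ring is Noetherian. We also need generic freeness.

\begin{lemma}[Hall]\label{hall}
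Let $S$ be a commutative Noetherian domain, $Q$ a polycyclic group, and $M$ a finitely generated $S[Q]$-module. Then $M[1/\delta]$ is free over $S[1/\delta]$ for some nonzero $\delta\in S$.
\end{lemma}

\begin{pf}
We use induction on the length of a polycyclic series, the case $Q=1$ being elementary. Let $Q_0$ be the next term of the series, and let $x$ generate $Q$ modulo $Q_0$. Then $M=\sum_{i\in\Z}x^iM_0$ for a finitely generated $S[Q_0]$-submodule $M_0$. Filter $M$ by adding these summands in the order $i=0,1,-1,2,-2,\dots$. A power of $x$ identifies each successive quotient, as an $S$-module, with one of the $S[Q_0]$-modules
$$M_0\Big/\Big(M_0\cap\sum_{i=1}^kx^{\epsilon i}M_0\Big),\qquad k\geq0,\quad\epsilon=\pm1 .$$
There are only finitely many of these, since $M_0$ is Noetherian. By induction, inverting a single $\delta$ makes them all free. The filtration of $M[1/\delta]$ then splits, so this module is free.
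\end{pf}

\begin{pf}[Proof of Proposition \ref{groves}]
We may replace $R$ by a finite index subgroup, or by a quotient which is not virtually nilpotent. Take the first quotient by a term of the derived series which is not virtually nilpotent. A finite index subgroup of it is abelian-by-nilpotent, so we may assume that $R$ is. Finitely generated virtually nilpotent groups are finitely presented. By Zorn's lemma we may therefore also assume that {\it every proper quotient of $R$ is virtually nilpotent}.

Let $A$ be maximal among the abelian normal subgroups with $Q=R/A$ nilpotent, and write $A$ additively. It is nonzero, and it is finitely generated over $\Z[Q]$ because $Q$ is finitely presented. The group $Q$ is infinite, so there is $t\in R$ whose image in $Q$ is central and of infinite order.

Let $\lambda$ be the automorphism of $A$ given by conjugation by $t$. It has infinite order: if $\lambda^m=1$ with $m>0$, then $\langle A,t^m\rangle$ would contradict the maximality of $A$. The ring $S=\Z[\lambda^{\pm1}]\subset\operatorname{End}(A)$ is therefore infinite. It commutes with the action of $Q$.

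\medskip

(a) {\it Every nonzero $\sigma\in S$ is injective on $A$.} Otherwise $\sigma A$ and $\ker\sigma$ are both nontrivial normal subgroups of $R$. Then some normal subgroup $H$ of finite index is nilpotent modulo each of them. So a term $C^kH$ of its lower central series lies in $\sigma A\cap\ker\sigma$. Write $[A,{}_kH]$ for the $k$-fold iterated commutator with $H$. Since $[A,H]\subset H$, we have $[A,{}_kH]\subset C^kH$, and therefore
$$C^{2k}H\subset[\sigma A,{}_kH]=\sigma[A,{}_kH]\subset\sigma(C^kH)=0 .$$
So $H$ is nilpotent, a contradiction.

Thus $S$ is a domain. If $K$ is an algebraic closure of its fraction field, $A$ embeds in the vector space $V=A\otimes_SK$.

\medskip

(b) {\it $V$ has finite dimension.} By Lemma \ref{hall}, some $A[1/\delta]$ is free over $S[1/\delta]$. By the Nullstellensatz over $\Z$, the ring $S$ has a maximal ideal $\mathfrak m$ with $\delta\notin\mathfrak m$ and $S/\mathfrak m$ finite. Freeness gives
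$$\dim_KV=\dim_{S/\mathfrak m}A/\mathfrak mA .$$
As $S$ is infinite, $\mathfrak m\neq0$, and so $R/\mathfrak mA$ is a proper quotient of $R$. It is virtually nilpotent, so its subgroup $A/\mathfrak mA$ is finitely generated. This proves (b).

\medskip

(c) {\it The representation.} Apply the Lie--Kolchin theorem to the identity component of the Zariski closure of the image of $Q$ in $GL(V^*)$. We obtain a finite index subgroup $R'\supset A$ of $R$, a character $\chi:R'\to K^*$, and a linear form $l\neq0$ on $V$ with $l(gv)=\chi(g)l(v)$ for $g\in R'$.

The commutator $c(g)=tgt^{-1}g^{-1}$ lies in $A$, and satisfies $c(gg')=c(g)+g\,c(g')$. Hence
$$\rho(g)x=\chi(g)x+l(c(g))$$
defines a representation $\rho:R'\to\Aff(K)$. An element $a\in A$ acts as the translation by $(\lambda-1)l(a)$, which is nonzero for some $a$ since $A$ spans $V$. A power $t^m\in R'$, with $m>0$, acts with the multiplier $\lambda^m$, of infinite order. These two maps do not commute, so $\rho$ is non-degenerate.
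\end{pf}

\begin{corollary}
If $\pi_1(X|\Delta)$ is virtually solvable, it is virtually nilpotent.
\end{corollary}

\begin{pf}
A cocompact Fuchsian group is not virtually solvable, so condition 3 of Theorem \ref{main} holds. Apply condition 1 to a solvable subgroup of finite index.
\end{pf}

\section{Bibliography}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[A 92] D. Arapura. Higgs line bundles, Green--Lazarsfeld sets, and maps of K\"ahler manifolds to curves. Bull. AMS 26 (1992), 310--314.

[AN 99] D. Arapura, M. Nori. Solvable fundamental groups of algebraic varieties and K\"ahler manifolds. Compositio Math. 116 (1999), 173--188.

[Ba 56] W. Baily. The decomposition theorem for V-manifolds. Amer. J. Math. 78 (1956), 862--888.

[Be 92] A. Beauville. Annulation du $H^1$ pour les fibr\'es en droites plats. Lecture Notes in Math. 1507 (1992), 1--15.

[BNS 87] R. Bieri, W. Neumann, R. Strebel. A geometric invariant of discrete groups. Invent. Math. 90 (1987), 451--477.

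[Br 07] E. Breuillard. On uniform exponential growth for solvable groups. Pure Appl. Math. Q. 3 (2007), 949--967. arXiv:math/0602076.

[BIM 05] M. Burger, A. Iozzi, N. Monod. Equivariant embeddings of trees into hyperbolic spaces. Int. Math. Res. Not. 2005, no. 22, 1331--1369.

[Ca 01] F. Campana. Ensembles de Green--Lazarsfeld et quotients r\'esolubles des groupes de K\"ahler. J. Algebraic Geom. 10 (2001), 599--622.

[Ca 11] F. Campana. Quotients r\'esolubles ou nilpotents des groupes de K\"ahler orbifoldes. Manuscripta Math. 135 (2011), 117--150. Numbering as in arXiv:0903.0560.

[De 08] T. Delzant. Trees, valuations and the Green--Lazarsfeld set. Geom. Funct. Anal. 18 (2008), 1236--1250.

[De 10] T. Delzant. L'invariant de Bieri--Neumann--Strebel des groupes fondamentaux des vari\'et\'es k\"ahl\'eriennes. Math. Ann. 348 (2010), 119--125.

[DG 05] T. Delzant, M. Gromov. Cuts in K\"ahler groups. In Progress in Mathematics 248, Birkh\"auser (2005).

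[DP 12] T. Delzant, P. Py. K\"ahler groups, real hyperbolic spaces and the Cremona group. Compositio Math. 148 (2012), 153--184.

[Gr 78] J. R. J. Groves. Soluble groups with every proper quotient polycyclic. Illinois J. Math. 22 (1978), 90--95.

[Ha 59] P. Hall. On the finiteness of certain soluble groups. Proc. London Math. Soc. (3) 9 (1959), 595--622.

[KS 97] N. Korevaar, R. Schoen. Global existence theorems for harmonic maps to non-locally compact spaces. Comm. Anal. Geom. 5 (1997), 333--387.

[Py 25] P. Py. Lectures on K\"ahler groups. Princeton University Press (2025).

[Rob 96] D. Robinson. A course in the theory of groups, second edition. GTM 80, Springer (1996).

[Rog 24] V. Rogov. The Bieri--Neumann--Strebel sets of quasi-projective groups. arXiv:2408.06250.

[Si 92] C. Simpson. Higgs bundles and local systems. Publ. Math. IH\'ES 75 (1992), 5--95.

[Si 93] C. Simpson. Lefschetz theorems for the integral leaves of a holomorphic one-form. Compositio Math. 87 (1993), 99--113.

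[Ti 72] J. Tits. Free subgroups in linear groups. J. Algebra 20 (1972), 250--270.

\endgroup

\end{document}
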